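# Quantitative Saddle Escape and Global Convergence in Policy Optimization for Linear Quadratic Gaussian (LQG) Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** The LQG cost has suboptimal stationary points at which the Hessian vanishes. It is known that a random change of controller realization turns them into strict saddles almost surely. That result gives neither the size of the negative curvature nor a convergence guarantee. We provide both. First, every suboptimal full-order stationary point with distinct hidden modes is already a strict saddle. Second, the optimality gap of every stabilizing controller of at most full order is bounded by finitely many derivatives of the cost, with a constant independent of the controller. Third, we give a perturbed policy gradient method that uses at most one extra controller state and converges to the optimal cost from every stabilizing initialization. The rate is $O(1/k)$ in general, and linear when the Riccati controller is minimal.

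## I. Introduction

We study policy optimization for the plant

$$\dot x=Ax+Bu+w,\qquad y=Cx+v, \tag{1}$$

with $x\in\mathbb R^n$, $u\in\mathbb R^m$, $y\in\mathbb R^p$, and independent white Gaussian noises $w,v$ of intensities $W\succeq0$, $V\succ0$. The cost $J$ is the steady-state mean of $x^\top Qx+u^\top Ru$, where $Q\succeq0$ and $R\succ0$. It is minimized over the parameters $\mathsf K=(A_{\mathsf K},B_{\mathsf K},C_{\mathsf K})$ of a dynamic controller

$$\dot\xi=A_{\mathsf K}\xi+B_{\mathsf K}y,\qquad u=C_{\mathsf K}\xi. \tag{2}$$

For state feedback, coercivity and gradient dominance make policy gradient converge globally [6]. The LQG cost has neither property. Its minimal full-order stationary points are optimal, but non-minimal ones can be saddles with zero Hessian [4].

Zheng, Sun, Fazel and Li [1] proposed to escape these high-order saddles by redrawing the hidden controller dynamics. Their main theorem says that this produces a strict saddle almost surely, provided a certain transfer function $\mathbf G$ is not identically zero. Li, Li, Ni and Zhang [3] then found a necessary and sufficient frequency-domain test for optimality. The strongest landscape result we know is due to Zheng and Tang [2]: every full-order local minimum is global, and appending a random stable mode to any suboptimal controller creates negative curvature almost surely.

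These landscape results are qualitative. Convergence and complexity are left open in [1] and listed as open problems in [7]. The guarantees we know concern other settings: filtering without feedback [8], descent in the infinite-dimensional space $\mathcal{RH}_\infty$ [3], discrete-time history-based policies up to a truncation error [9], and local convergence near a minimal optimum [10].

This paper strengthens the main theorem of [1], and its extension in [2], in three ways.

1. **Strict saddles without randomness (Theorem 1).** At a suboptimal stationary point of minimal order $q$, at most $n-q-1$ hidden poles fail to expose negative curvature. Hence any $n-q$ distinct hidden poles give a strict saddle. The count is attained for $q=0$ and every $n$.
2. **A uniform bound on the gap (Theorem 2).** One gradient component and curvatures at $2n$ fixed poles bound $J(\mathsf K)-J^\star$, whether or not $\mathsf K$ is stationary.
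3. **Global convergence (Theorem 3).** A method using controllers of order at most $n+1$ reaches accuracy $\varepsilon$ in $O(1/\varepsilon)$ iterations, or $O(\log(1/\varepsilon))$ if the Riccati controller is minimal. We do not assume that the iterates stay bounded.

To our knowledge, Theorem 3 is the first global rate for LQG policy optimization over controllers (2) of bounded order.

Section II states the problem. Section III studies stationary points and Hessians, Section IV presents the algorithm, and Section V concludes. Technical proofs are in the appendix.

## II. Preliminaries and Problem Statement

### A. Review of LQG control

The following assumption, the same as in [1], holds throughout.

**Assumption 1.** The pairs $(A,B)$ and $(A,W^{1/2})$ are controllable. The pairs $(C,A)$ and $(Q^{1/2},A)$ are observable.

The two LQG Riccati equations then define a stabilizing controller $\mathsf K^\star$ of order $n$. Its cost $J^\star$ is the minimum over stabilizing controllers of all orders [5, Thm. 14.7]. It need not be minimal, that is, controllable and observable.

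### B. Problem statement

For a controller of order $q\ge0$, put

$$A_{\rm cl}=\begin{bmatrix}A&BC_{\mathsf K}\\B_{\mathsf K}C&A_{\mathsf K}\end{bmatrix},\quad W_{\rm cl}=\operatorname{diag}(W,B_{\mathsf K}VB_{\mathsf K}^\top),\quad Q_{\rm cl}=\operatorname{diag}(Q,C_{\mathsf K}^\top RC_{\mathsf K}).$$

Let $\mathcal C_q$ be the set on which $A_{\rm cl}$ is Hurwitz, and set $J=+\infty$ elsewhere. On $\mathcal C_q$ the cost is analytic and $J=\operatorname{tr}(Q_{\rm cl}X)=\operatorname{tr}(W_{\rm cl}Y)$, where

$$A_{\rm cl}X+XA_{\rm cl}^\top+W_{\rm cl}=0,\qquad A_{\rm cl}^\top Y+YA_{\rm cl}+Q_{\rm cl}=0. \tag{3}$$

We partition $X,Y$ according to $(x,\xi)$. Define $N=[N_u\ \ N_\xi]$ and $F=[F_y\ \ F_\xi]$ by

$$N_u=Y\begin{bmatrix}B\\0\end{bmatrix}+\begin{bmatrix}0\\C_{\mathsf K}^\top R\end{bmatrix},\quad N_\xi=Y\begin{bmatrix}0\\I\end{bmatrix},\quad F_y=X\begin{bmatrix}C^\top\\0\end{bmatrix}+\begin{bmatrix}0\\B_{\mathsf K}V\end{bmatrix},\quad F_\xi=X\begin{bmatrix}0\\I\end{bmatrix}.$$

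The gradient formulas of [4] read

$$\nabla_{A_{\mathsf K}}J=2N_\xi^\top F_\xi,\qquad \nabla_{B_{\mathsf K}}J=2N_\xi^\top F_y,\qquad \nabla_{C_{\mathsf K}}J=2N_u^\top F_\xi. \tag{4}$$

Our goal is to minimize $J$ over $\mathcal C_n$, starting from an arbitrary point of $\mathcal C_n$.

A *strict saddle* is a stationary point whose Hessian has a negative eigenvalue. We write $\mathsf K\oplus\Lambda$ for $\mathsf K$ with decoupled states $\dot\eta=\Lambda\eta$ appended. The norm $\|\cdot\|$ is the spectral norm, and $\|\cdot\|_2,\|\cdot\|_\infty$ are the $\mathcal H_2$ and $\mathcal H_\infty$ norms. Brackets $\langle\cdot,\cdot\rangle$ denote the Frobenius or $\mathcal H_2$ inner product.

## III. Stationary Points and Their Hessians

### A. The effect of additional controller states

For $\mathsf K\in\mathcal C_q$ define

$$\begin{aligned}\mathbf E(s)&=N^\top(sI-A_{\rm cl})^{-1}F,\\ \mathbf H(s)&=\operatorname{diag}(I_m,B_{\mathsf K}^\top)\,\mathbf E(s)\,\operatorname{diag}(I_p,C_{\mathsf K}^\top),\\ g&=\langle\nabla_{C_{\mathsf K}}J,C_{\mathsf K}\rangle.\end{aligned}$$

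The upper-left block of $\mathbf E$ is the transpose of the function $\mathbf G$ in [1]. The full matrix plays the role of the optimality residual of [2], [3]. The next lemma is a variant of the Hessian calculations in [1], [2].

**Lemma 1.** *Let $\Lambda$ be Hurwitz. Append to $\mathsf K\in\mathcal C_q$ the states $\dot\eta=\Lambda\eta+B_\Delta(y;\xi)$, and add $C_\Delta\eta$ to $(u;\dot\xi)$. As $\|C_\Delta\|\|B_\Delta\|\to0$, the new controller is stabilizing and has cost*

$$J(\mathsf K)+2\big\langle\mathbf E,\;C_\Delta(sI-\Lambda)^{-1}B_\Delta\big\rangle+O(\|C_\Delta\|^2\|B_\Delta\|^2),$$

*locally uniformly in $\Lambda$.*

For $\Lambda=-\lambda<0$, $B_\Delta=b^\top$ and $C_\Delta=a$, the middle term is $2a^\top\mathbf E(\lambda)b$. Choosing singular vectors gives

$$\lambda_{\min}\big(\nabla^2J(\mathsf K\oplus(-\lambda))\big)\le-2\|\mathbf E(\lambda)\|. \tag{5}$$

Also, the gradient in $a$ at $a=0$ is $2\mathbf E(\lambda)b$. Thus $\mathbf H(\lambda)$ can be obtained from $m+p$ policy gradients on $\mathcal C_{q+1}$.

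Let $\mathbf P,\mathbf K$ be the transfer functions of the plant and controller. Put $\mathbf Z=\mathbf K(I-\mathbf P\mathbf K)^{-1}$ and

$$\boldsymbol\Theta=\begin{bmatrix}\mathbf Z&-\mathbf Z\mathbf P\\-\mathbf P\mathbf Z&\mathbf P+\mathbf P\mathbf Z\mathbf P\end{bmatrix}.$$

Its blocks are closed-loop maps, so it is stable and strictly proper. Let $\boldsymbol\Theta^\star$ be its value at $\mathsf K^\star$.

**Lemma 2.** *For every stabilizing controller of any order,*

$$J(\mathsf K)-J^\star=\langle\mathbf H,\boldsymbol\Theta-\boldsymbol\Theta^\star\rangle=\tfrac12g-\langle\mathbf H,\boldsymbol\Theta^\star\rangle. \tag{6}$$

*Moreover, $\|\boldsymbol\Theta-\boldsymbol\Theta^\star\|_2^2\le c\,(J(\mathsf K)-J^\star)$, where $c$ depends only on the problem data.*

Lemmas 1 and 2 recover the criterion of [2], [3]: $\mathsf K$ is optimal if and only if $\mathbf E\equiv0$. As in those papers, the mechanism is convexity in closed-loop maps. What we gain from (6) is that $\mathbf H$ is paired with a function that does not depend on $\mathsf K$.

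### B. Classification of stationary points

Consider the maps induced by $A_{\mathsf K}$ on the unobservable subspace and on the quotient by the controllable subspace. Let $\pi_{\mathsf K}$ be the least common multiple of their minimal polynomials. Its roots are the *hidden eigenvalues* of the controller. A zero of $\mathbf E$ of multiplicity $k$ means a point where all entries vanish to order $k$.

**Theorem 1.** *Let $\mathsf K\in\mathcal C_\ell$ be stationary with $J(\mathsf K)>J^\star$. Let $\hat{\mathsf K}$ be a minimal realization, of order $q$, and let $\hat{\mathbf E}$ be its function $\mathbf E$.*

1. *We have $q<n$, and $\hat{\mathbf E}$ has at most $n-q-1$ zeros in the open right half-plane, counted with multiplicity.*
2. *If $\nabla^2J(\mathsf K)\succeq0$, then every root of $\pi_{\mathsf K}(-s)$ is a zero of $\hat{\mathbf E}$ of at least the same multiplicity.*
3. *If $\deg\pi_{\mathsf K}\ge n-q$, then $\mathsf K$ is a strict saddle. In particular, this holds if $\ell\ge n$ and the $\ell-q$ hidden eigenvalues are distinct.*

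Statement 3 follows from Statements 1 and 2, which are proved in Appendix B. Counting zeros in this way is reminiscent of the uniqueness argument for ARMA estimation in [11].

The theorem needs no prior model reduction. For the realizations $\hat{\mathsf K}\oplus\Lambda\in\mathcal C_n$ used in [1], [2], it shows that *every* stable $\Lambda$ with distinct eigenvalues gives a strict saddle.

**Remark 1.** Theorem 1 also recovers the absence of spurious local minima in $\mathcal C_n$ [2]. At a local minimum, slightly perturb the hidden diagonal blocks of the Kalman decomposition so that their eigenvalues become distinct. The cost is unchanged, so the new point is still a local minimum. By Statement 3 it is optimal.

**Example 1 (sharpness).** Let $n\ge2$ and choose distinct $\mu_1,\dots,\mu_{n-1}>0$. Take $A=-\operatorname{diag}(1,\dots,n)$, $W=Q=-2A$, $V=R=1$ and $B=(1,\dots,1)^\top$. Define $C$ by

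$$\sum_{i=1}^n\frac{C_i}{s+i}=\frac{\prod_{j=1}^{n-1}(s-\mu_j)}{\prod_{i=1}^n(s+i)}.$$

All $C_i$ are nonzero, so Assumption 1 holds. At the controller of order zero, $X=Y=I$ and $\mathbf E$ is the displayed function. This controller is therefore suboptimal, and $\mathbf E$ has $n-1$ positive zeros.

Let $\Lambda$ be an $n\times n$ diagonal matrix whose set of eigenvalues is $\{-\mu_1,\dots,-\mu_{n-1}\}$. By Lemma 1, the cost changes only at third order around $(\Lambda,0,0)$. This is a suboptimal stationary point with zero Hessian and $\deg\pi_{\mathsf K}=n-1$.

### C. Curvature and the optimality gap

Fix any distinct positive numbers $\lambda_1,\dots,\lambda_{2n}$, called *nodes*, and define

$$\gamma(\mathsf K)=|g|+2\max_{i}\|\mathbf H(\lambda_i)\|.$$

**Theorem 2.** *There is a constant $c$, depending only on the problem data and the nodes, such that for all $q\le n$ and all $\mathsf K\in\mathcal C_q$:*

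1. *$J(\mathsf K)-J^\star\le c\,\gamma(\mathsf K)$.*
2. *If $\mathsf K^\star$ is minimal, then $J(\mathsf K)-J^\star\le c\,\gamma(\mathsf K)^2$.*

The constant is uniform even as closed-loop poles approach the imaginary axis or infinity. At a stationary point $g=0$, so (5) gives a quantitative form of the strict saddle theorems of [1], [2].

**Corollary 1.** *Let $\mathsf K\in\mathcal C_q$ be stationary with $q<n$, and put $\beta=\max(1,\|B_{\mathsf K}\|)\max(1,\|C_{\mathsf K}\|)$. For some node $\lambda_i$,*

$$\lambda_{\min}\big(\nabla^2J(\mathsf K\oplus(-\lambda_iI_{n-q}))\big)\le-\frac{J(\mathsf K)-J^\star}{c\,\beta}.$$

*If $\mathsf K^\star$ is minimal, the right side can be replaced by $-\beta^{-1}\sqrt{(J(\mathsf K)-J^\star)/c}$.*

## IV. Perturbed Policy Gradient Method

### A. Algorithm setup

Two obstacles separate Theorem 2 from a convergence proof. Using the negative curvature adds a state, which must be removed again. Also, a bound on $J$ gives no stability margin, and hence no admissible step size. We handle the first by a reduction step and the second by damping the controller.

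For $\mathsf K\in\mathcal C_{n+1}$, define $\operatorname{reduce}(\mathsf K)$ in three steps.

1. If $(A_{\mathsf K},B_{\mathsf K})$ is controllable, choose controller coordinates in which $X_{22}=I$ and the last column of $X_{12}$ is zero. Delete the last state.
2. Keep the controllable part of the resulting controller.
3. Append decoupled states $\dot\eta=-\eta$ until the order is $n$.

On $\mathcal C_n$, let $\operatorname{reduce}$ be the identity. Truncation that preserves covariances goes back to Yousuff and Skelton [12]. Here it loses nothing, because the deleted state is uncorrelated with all the others.

**Lemma 3.** *For $\mathsf K\in\mathcal C_{n+1}$, the controller $\operatorname{reduce}(\mathsf K)$ is well defined, lies in $\mathcal C_n$, and has cost at most $J(\mathsf K)$.*

**Algorithm 1.** Start from any $\mathsf K=\mathsf K_0\in\mathcal C_n$ and $\tau=1$. Each iteration is as follows.

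1. *Damp.* Set $\mathsf K^\circ=(A_{\mathsf K}-\tau^2I,B_{\mathsf K},C_{\mathsf K})$. If it is not stabilizing, halve $\tau$ and end the iteration.
2. *Probe.* At $\mathsf K^\circ$, compute $g$ and a node $\lambda$ maximizing $\|\mathbf H(\lambda)\|$. Choose unit vectors $a=(a_u;a_y)\in\mathbb R^{m+p}$ and $b=(b_y;b_u)\in\mathbb R^{p+m}$ with $a^\top\mathbf H(\lambda)b=\|\mathbf H(\lambda)\|$.
3. *Perturb.* Form the controller $\mathsf K^+$ of order $n+1$ with
$$A_{\mathsf K^+}=\begin{bmatrix}A_{\mathsf K}-\tau^2I&-\tau B_{\mathsf K}a_y\\b_u^\top C_{\mathsf K}&-\lambda\end{bmatrix},\quad B_{\mathsf K^+}=\begin{bmatrix}B_{\mathsf K}\\b_y^\top\end{bmatrix},\quad C_{\mathsf K^+}=\begin{bmatrix}(1-\tau\operatorname{sgn}g)C_{\mathsf K}&-\tau a_u\end{bmatrix}.$$
4. *Accept or reject.* Let $\mathsf K'$ be the cheaper of $\mathsf K^\circ$ and $\mathsf K^+$. If $J(\mathsf K')\le J(\mathsf K)-\tau^2$, set $\mathsf K\leftarrow\operatorname{reduce}(\mathsf K')$. Otherwise halve $\tau$.

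Between iterations one may insert any updates in $\mathcal C_n$ that do not increase the cost, such as ordinary policy gradient steps. The acceptance rule is the sufficient-decrease rule of direct search [13], and it needs no problem-dependent constants.

An iteration uses at most three cost values, $2n(m+p)+1$ gradients, and one covariance matrix.

### B. Global convergence

The key estimate says that damping either lowers the cost or makes the closed loop uniformly robust. In the second case the perturbation achieves its predicted decrease.

**Lemma 4.** *Fix $J_0>0$. There are $\tau_0\in(0,1]$ and $c>0$, depending only on the problem data, the nodes and $J_0$, with the following property. If $\mathsf K\in\mathcal C_n$, $J(\mathsf K)\le J_0$ and $0<\tau\le\tau_0$, then $\mathsf K^\circ$ is stabilizing and*

$$J(\mathsf K^\circ)\le J(\mathsf K)-\tau^2\qquad\text{or}\qquad J(\mathsf K^+)\le J(\mathsf K)-\tau\gamma(\mathsf K^\circ)+c\tau^2.$$

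**Theorem 3.** *Let $J(\mathsf K_0)\le J_0$, and let $\mathsf K_k$ be the controller after $k\ge1$ iterations of Algorithm 1. Then $\mathsf K_k\in\mathcal C_n$, the costs are nonincreasing, and:*

1. *$J(\mathsf K_k)-J^\star\le c/k$.*
2. *If $\mathsf K^\star$ is minimal, then $J(\mathsf K_k)-J^\star\le c\rho^k$ for some $\rho<1$.*

*The constants $c$ and $\rho$ depend only on the problem data, the nodes and $J_0$.*

*Proof.* Feasibility and monotonicity follow from Lemma 3. Let $\alpha=2$ if $\mathsf K^\star$ is minimal and $\alpha=1$ otherwise. We claim that whenever $\tau$ is halved,

$$J(\mathsf K)-J^\star\le c\tau^\alpha. \tag{7}$$

For $\tau>\tau_0$ this follows from $J(\mathsf K)\le J_0$. For $\tau\le\tau_0$, the controller $\mathsf K^\circ$ is stabilizing, so both candidates cost more than $J(\mathsf K)-\tau^2$. Lemma 4 then gives $\gamma(\mathsf K^\circ)\le c\tau$. By Theorem 2,

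$$J(\mathsf K)-J^\star\le J(\mathsf K^\circ)-J^\star+\tau^2\le c\tau^\alpha,$$

which proves (7).

Call the iterations with $\tau=2^{-j}$ stage $j$. Each accepted step in this stage lowers the cost by at least $4^{-j}$, and one halving ends the stage. Stage $0$ has at most $1+J_0$ iterations. By (7), stage $j\ge1$ begins with a gap of at most $c2^{-\alpha(j-1)}$, so it has at most $c2^{(2-\alpha)j}$ iterations.

Thus stages $0,\dots,j$ take at most $c2^j$ iterations if $\alpha=1$, and at most $c(j+1)$ if $\alpha=2$. After them the gap is at most $c2^{-\alpha j}$. Both statements follow. ∎

**Remark 2 (scope).** Theorem 3 assumes exact cost, gradient and covariance evaluations, and is not a sample complexity result. The algorithm does not use $A,B,C$ explicitly. However, the reduction step needs the cross-covariance $X_{12}$ of the plant and controller states, as does the filtering method of [8]. Our constants may be exponential in $n$. We make no claim about plain gradient descent, or about the algorithm of [1] without these modifications.

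## V. Conclusions

High-order saddles of the full-order LQG cost require repeated hidden eigenvalues. The curvature exposed by one additional state, together with one gradient component, controls the optimality gap uniformly. Combined with damping and a lossless reduction, this gives a globally convergent method of bounded controller order. It remains open whether the rate is linear when $\mathsf K^\star$ is non-minimal, and whether the same guarantees hold with sampled input-output data alone.

## Appendix

The letter $c$ denotes a constant that may change from line to line. It depends only on the problem data and the nodes, and in Appendix E also on $J_0$.

We repeatedly use the following fact, valid for any controller:

$$v^*A_{\rm cl}=\mu v^*,\ \ v^*W_{\rm cl}=0\quad\Longrightarrow\quad v=(0;v_2),\ \ v_2^*B_{\mathsf K}=0,\ \ v_2^*A_{\mathsf K}=\mu v_2^*. \tag{8}$$

Indeed, the hypotheses give $v_1^*W^{1/2}=0$ and $v_2^*B_{\mathsf K}=0$, hence $v_1^*A=\mu v_1^*$. Assumption 1 forces $v_1=0$. So $(A_{\rm cl},W_{\rm cl}^{1/2})$ is controllable whenever $(A_{\mathsf K},B_{\mathsf K})$ is. For stabilizing controllers, controllability thus implies $X\succ0$, and dually observability implies $Y\succ0$.

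### A. Proofs of Lemmas 1 and 2

Write the closed loop with unit white noise $\bar w$, an extra input $d$ and an extra output $r$:

$$\dot\zeta=A_{\rm cl}\zeta+B_w\bar w+\mathsf Bd,\qquad z=C_z\zeta+D_{12}d,\qquad r=\mathsf C\zeta+D_{21}\bar w.$$

Here $B_w=\operatorname{diag}(W^{1/2},B_{\mathsf K}V^{1/2})$, $C_z=\operatorname{diag}(Q^{1/2},R^{1/2}C_{\mathsf K})$, and

$$D_{12}=\begin{bmatrix}0&0\\R^{1/2}&0\end{bmatrix},\qquad D_{21}=\begin{bmatrix}0&V^{1/2}\\0&0\end{bmatrix}.$$

We use two choices of $(\mathsf B,\mathsf C)$.

- *State ports:* $\mathsf B=\operatorname{diag}(B,I)$ and $\mathsf C=\operatorname{diag}(C,I)$. Then $r=(y;\xi)$, and $d$ is added to $(u;\dot\xi)$.
- *Signal ports:* $\mathsf B=\operatorname{diag}(B,B_{\mathsf K})$ and $\mathsf C=\operatorname{diag}(C,C_{\mathsf K})$. Then $r=(y;C_{\mathsf K}\xi)$, and $d$ is added to the plant input and the controller input.

Let $T_{ij}$ be the blocks of the map $(\bar w,d)\mapsto(z,r)$, so that $J=\|T_{11}\|_2^2$. Close the loop by $d=\Delta r$, with a stable realization of $\Delta$. If $\|\Delta\|_\infty\|T_{22}\|_\infty<1$, the small-gain theorem gives internal stability. The new map from $\bar w$ to $z$ is

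$$T_{11}+T_{12}\Delta T_{21}+T_{12}(I-\Delta T_{22})^{-1}\Delta T_{22}\Delta T_{21}. \tag{9}$$

Let $h_{ij}$ be the impulse responses, including Dirac terms for feedthrough. The integral formulas for $X$ and $Y$ give

$$\int_0^\infty\!\!\int_0^\infty h_{12}(t_1)^\top h_{11}(t_1+t+t_2)h_{21}(t_2)^\top dt_1dt_2=(\mathsf B^\top Y+D_{12}^\top C_z)e^{A_{\rm cl}t}(X\mathsf C^\top+B_wD_{21}^\top).$$

The right side is the impulse response of $\mathbf E$ for the state ports, and of $\mathbf H$ for the signal ports. Hence, for stable strictly proper $\Delta$,

$$\langle T_{11},T_{12}\Delta T_{21}\rangle=\begin{cases}\langle\mathbf E,\Delta\rangle&\text{(state ports)},\\ \langle\mathbf H,\Delta\rangle&\text{(signal ports)}.\end{cases} \tag{10}$$

Lemma 1 follows from (9) and (10) with the state ports and $\Delta=C_\Delta(sI-\Lambda)^{-1}B_\Delta$.

From now on we use the signal ports. Let $\Pi=\begin{bmatrix}0&I_m\\0&0\end{bmatrix}$, of size $(m+p)\times(p+m)$. The choice $\Delta=t\Pi$ replaces $C_{\mathsf K}$ by $(1+t)C_{\mathsf K}$, so

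$$g=2\langle T_{11},T_{12}\Pi T_{21}\rangle. \tag{11}$$

*Proof of Lemma 2.* Put

$$P_{12}=\begin{bmatrix}Q^{1/2}(sI-A)^{-1}B\\R^{1/2}\end{bmatrix},\qquad P_{21}=\begin{bmatrix}C(sI-A)^{-1}W^{1/2}&V^{1/2}\end{bmatrix}.$$

Solving the loop equations gives

$$T_{12}=P_{12}(I-\mathbf K\mathbf P)^{-1}[I\ \ \mathbf K],\quad T_{21}=\begin{bmatrix}I\\\mathbf K\end{bmatrix}(I-\mathbf P\mathbf K)^{-1}P_{21},\quad T_{22}=\begin{bmatrix}\mathbf P+\mathbf P\mathbf Z\mathbf P&\mathbf P\mathbf Z\\\mathbf Z\mathbf P&\mathbf Z\end{bmatrix}.$$

In particular, $\boldsymbol\Theta$ is a signed block permutation of $T_{22}$. For a second stabilizing controller $\mathsf K'$,

$$T_{11}'-T_{11}=P_{12}(\mathbf Z'-\mathbf Z)P_{21},\qquad \boldsymbol\Theta'-\boldsymbol\Theta=\begin{bmatrix}I\\-\mathbf P\end{bmatrix}(\mathbf Z'-\mathbf Z)[I\ \ -\mathbf P]. \tag{12}$$

Therefore $T_{11}'-T_{11}=T_{12}(\boldsymbol\Theta'-\boldsymbol\Theta)T_{21}$, and (10) yields

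$$J(\mathsf K')=J(\mathsf K)+2\langle\mathbf H,\boldsymbol\Theta'-\boldsymbol\Theta\rangle+\|T_{11}'-T_{11}\|_2^2. \tag{13}$$

Since $\mathsf K^\star$ is optimal among all orders, (5) shows that its $\mathbf E$, and thus its $\mathbf H$, vanishes identically. Applying (13) with base point $\mathsf K^\star$ gives

$$J(\mathsf K)-J^\star=\|T_{11}-T_{11}^\star\|_2^2. \tag{14}$$

Now (13) with $\mathsf K'=\mathsf K^\star$ gives the first equality in (6). For the second, observe that

$$[I\ \ \mathbf K]\,\boldsymbol\Theta\begin{bmatrix}I\\\mathbf K\end{bmatrix}=\mathbf K(I-\mathbf P\mathbf K)+\mathbf K\mathbf P\mathbf K=\mathbf K=[I\ \ \mathbf K]\,\Pi\begin{bmatrix}I\\\mathbf K\end{bmatrix}.$$

So $T_{12}\boldsymbol\Theta T_{21}=T_{12}\Pi T_{21}$, and (10), (11) give $2\langle\mathbf H,\boldsymbol\Theta\rangle=g$.

Finally, choose $D$ with $A-DQ^{1/2}$ Hurwitz. Then

$$I=[0\ \ R^{-1/2}]P_{12},\qquad \mathbf P=C(sI-A+DQ^{1/2})^{-1}[D\ \ BR^{-1/2}]P_{12}.$$

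Thus $[I;-\mathbf P]=\mathbf M_1P_{12}$ for a fixed stable proper $\mathbf M_1$. Dually, $[I\ \ -\mathbf P]=P_{21}\mathbf M_2$. By (12), $\boldsymbol\Theta-\boldsymbol\Theta^\star=\mathbf M_1(T_{11}-T_{11}^\star)\mathbf M_2$. The norm bound follows from (14). ∎

### B. Proof of Theorem 1

A similarity transformation is a linear change of parameters that preserves $J$. It preserves stationarity and the inertia of the Hessian, and multiplies $\mathbf E$ by constant invertible matrices. We may therefore use the Kalman decomposition. Varying only its minimal block shows that $\hat{\mathsf K}$ is stationary, as in [1, Thm. 1].

*Statement 1.* All matrices here refer to $\hat{\mathsf K}$, and subspaces are complex. By Lemma 2, $\hat{\mathbf E}\not\equiv0$. Let $s_1,\dots,s_k$ be its zeros in the open right half-plane, listed with multiplicity.

Since $X,Y\succ0$, we have $\operatorname{rank}F_\xi=q$ and $\dim\ker N_\xi^\top=n$. Stationarity and (4) give $N^\top F_\xi=0$ and $N_\xi^\top F_y=0$. The last $q$ columns of the first equation in (3) read

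$$A_{\rm cl}F_\xi+F_yB_{\mathsf K}^\top+F_\xi A_{\mathsf K}^\top=0. \tag{15}$$

Put $\mathcal F=\operatorname{range}F_y$ and $\mathcal S_0=\operatorname{range}F_\xi$, and define

$$\mathcal S_j=(s_jI-A_{\rm cl})^{-1}(\mathcal S_{j-1}+\mathcal F),\qquad 1\le j\le k.$$

These subspaces have two properties.

(a) *They increase, and $A_{\rm cl}\mathcal S_j\subseteq\mathcal S_j+\mathcal F$.* For $j=0$ the inclusion is (15). If it holds for $j-1$, then $(s_jI-A_{\rm cl})\mathcal S_{j-1}\subseteq\mathcal S_{j-1}+\mathcal F$, so $\mathcal S_{j-1}\subseteq\mathcal S_j$. The definition of $\mathcal S_j$ then gives the inclusion for $j$.

(b) *They lie in $\ker N^\top$.* For $j=0$ this is stationarity. For $j\ge1$, $\mathcal S_j$ lies in the span of the columns of $\prod_{i=l}^j(s_iI-A_{\rm cl})^{-1}F$, $1\le l\le j$. Multiplying such a product by $N^\top$ gives, up to sign, the divided difference of $\hat{\mathbf E}$ at $s_l,\dots,s_j$. This is zero, also when points repeat.

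Suppose $\mathcal F\subseteq\mathcal S_j$ for some $j$. Then $\mathcal S_j$ is $A_{\rm cl}$-invariant, contains $\operatorname{range}F$, and lies in $\ker N^\top$. This forces $\hat{\mathbf E}\equiv0$, a contradiction.

Hence adding $\mathcal F$ raises the dimension at every stage, and $\dim(\mathcal S_k+\mathcal F)\ge q+k+1$. But $\mathcal S_k+\mathcal F\subseteq\ker N_\xi^\top$. So $q+k+1\le n$.

*Statement 2.* Split the controller state into an uncontrollable observable part, the minimal part $\hat\xi$, and the unobservable part $\eta$. The first part is autonomous and stable, and does not affect the cost. Let $\Lambda$ be the dynamics matrix of $\eta$.

Vary only the entries $B_\Delta$ that feed $(y;\hat\xi)$ into $\dot\eta$ and the entries $C_\Delta$ that feed $\eta$ into $(u;\dot{\hat\xi})$. At $\mathsf K$ we have $C_\Delta=0$, and the cost of this family is described by Lemma 1 with base controller $\hat{\mathsf K}$.

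When $C_\Delta=0$ the cost does not depend on $B_\Delta$, so the $(B_\Delta,B_\Delta)$ block of the Hessian is zero. Positive semidefiniteness forces the mixed block to vanish too. By Lemma 1,

$$\langle\hat{\mathbf E},\,U(sI-\Lambda)^{-1}U'\rangle=0\qquad\text{for all matrices }U,U'.$$

Thus each entry of the impulse response of $\hat{\mathbf E}$ is orthogonal to each entry of $e^{\Lambda t}$. The entries of $e^{\Lambda t}$ span the functions $t^je^{\mu t}$, where $\mu$ is a root of the minimal polynomial of $\Lambda$ and $j$ is less than its multiplicity. Hence $\hat{\mathbf E}^{(j)}(-\mu)=0$ for all these pairs.

For the uncontrollable modes, let $\eta$ instead be the whole uncontrollable part, and ignore the controllable unobservable states. Now $B_\Delta=0$ at $\mathsf K$, and the same argument applies with $B_\Delta$ and $C_\Delta$ exchanged. Together the two cases give Statement 2. All points $-\mu$ lie in the open right half-plane because $\mathsf K$ is stabilizing. ∎

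### C. Proof of Theorem 2

*Statement 1.* Let $\chi(s)=\det(sI-A_{\rm cl})$. Then $\chi\mathbf H$ is a matrix polynomial of degree less than $2n$. With $L_i$ the Lagrange polynomials of the nodes,

$$\mathbf H(s)=\sum_{i=1}^{2n}L_i(s)\frac{\chi(\lambda_i)}{\chi(s)}\mathbf H(\lambda_i). \tag{16}$$

If $\operatorname{Re}\mu<0<\operatorname{Re}s$, then $|\lambda_i-\mu|/|s-\mu|\le1+|\lambda_i-s|/\operatorname{Re}s$. Therefore

$$\left|\frac{\chi(\lambda_i)}{\chi(s)}\right|\le\left(1+\frac{|\lambda_i-s|}{\operatorname{Re}s}\right)^{2n},$$

wherever the stable roots of $\chi$ lie. So $\|\mathbf H(s)\|\le c\gamma(\mathsf K)$ on any fixed compact subset of the open right half-plane.

The impulse response of $\boldsymbol\Theta^\star$ is a fixed finite combination of functions $t^je^{\mu t}$ with $\operatorname{Re}\mu<0$. Hence $\langle\mathbf H,\boldsymbol\Theta^\star\rangle$ is a fixed linear combination of entries of $\mathbf H^{(j)}(-\mu)$. Cauchy's estimates bound it by $c\gamma(\mathsf K)$, and (6) proves Statement 1.

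*Statement 2.* Let $\Omega$ be a compact neighborhood of the spectrum of $A_{\rm cl}^\star$ in the open left half-plane. We claim that there is $\varepsilon_0>0$ such that every controller with $q\le n$ and gap at most $\varepsilon_0$ has $q=n$ and closed-loop spectrum in $\Omega$.

Take any sequence of such orders and controllers with gaps tending to zero. By Lemma 2, $T_{22}\to T_{22}^\star$ in $\mathcal H_2$. Hence the Taylor coefficients at $s=1$ converge. Up to sign these are $\mathsf CM^{j+1}\mathsf B$, where $M=(I-A_{\rm cl})^{-1}$. Consequently the block Hankel matrices

$$[\mathsf CM^{i+j+1}\mathsf B]_{0\le i,j<2n}=\mathcal O\mathcal R,\qquad [\mathsf CM^{i+j+2}\mathsf B]_{0\le i,j<2n}=\mathcal OM\mathcal R$$

converge, where $\mathcal O$ has block rows $\mathsf CM^i$ and $\mathcal R$ has block columns $M^{j+1}\mathsf B$.

The realization $(A_{\rm cl}^\star,\mathsf B^\star,\mathsf C^\star)$ is minimal. Indeed, it arises by static output feedback from the direct sum of the minimal plant and the minimal controller. So the first limiting Hankel matrix has a nonsingular $2n\times2n$ submatrix.

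Restrict $\mathcal O$ and $\mathcal R$ to those rows and columns. Eventually $\mathcal O\mathcal R$ is nonsingular, which forces $q=n$. Moreover,

$$(\mathcal O\mathcal R)^{-1}\mathcal OM\mathcal R=\mathcal R^{-1}M\mathcal R$$

converges to a matrix similar to the invertible matrix $M^\star$. The eigenvalues of $A_{\rm cl}$ thus converge to those of $A_{\rm cl}^\star$. This proves the claim.

If the gap is at most $\varepsilon_0$, then $\chi$ has degree $2n$ and roots in $\Omega$. Formula (16) gives $\|\mathbf H\|_2\le c\gamma(\mathsf K)$. By Lemma 2,

$$J(\mathsf K)-J^\star\le\|\mathbf H\|_2\|\boldsymbol\Theta-\boldsymbol\Theta^\star\|_2\le c\gamma(\mathsf K)\sqrt{J(\mathsf K)-J^\star}.$$

If the gap exceeds $\varepsilon_0$, Statement 1 gives

$$J(\mathsf K)-J^\star\le(J(\mathsf K)-J^\star)^2/\varepsilon_0\le c\gamma(\mathsf K)^2.$$

Statement 2 follows in both cases. ∎

### D. Proof of Lemma 3

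Deleting uncontrollable states of a stabilizing controller, or appending stable decoupled states, preserves stability and cost. So assume that $(A_{\mathsf K},B_{\mathsf K})$ is controllable. Then $X\succ0$, and we can normalize $X_{22}=I$. Since $X_{12}$ is $n\times(n+1)$, an orthogonal change of controller coordinates makes its last column zero. Thus $X=\operatorname{diag}(X_r,1)$.

Let $A_r,W_r,Q_r$ be the closed-loop matrices after the last state is deleted. The leading block of (3) gives $A_rX_r+X_rA_r^\top+W_r=0$. Also $\operatorname{tr}(Q_rX_r)\le J(\mathsf K)$. For every $T>0$,

$$\int_0^Te^{A_rt}W_re^{A_r^\top t}dt=X_r-e^{A_rT}X_re^{A_r^\top T}\preceq X_r.$$

Passing to the controllable part of the truncated controller leaves the closed-loop response to the noise unchanged. That closed loop therefore has a finite controllability Gramian. It is controllable from the noise by (8), so it is Hurwitz. Its cost is at most $\operatorname{tr}(Q_rX_r)\le J(\mathsf K)$. ∎

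### E. Proof of Lemma 4

Put $I_1=\operatorname{diag}(I_n,0)$ and $I_2=I-I_1$.

*Step 1: inequalities valid for every controller.* There are $P_1,S_1\succ0$ and $\kappa>0$, depending only on the problem data, such that $\bar X=\operatorname{diag}(P_1,0)$ and $\bar Y=\operatorname{diag}(S_1,0)$ satisfy

$$A_{\rm cl}\bar X+\bar XA_{\rm cl}^\top+I_1\preceq\kappa W_{\rm cl},\qquad A_{\rm cl}^\top\bar Y+\bar YA_{\rm cl}+I_1\preceq\kappa Q_{\rm cl}. \tag{17}$$

To see this, choose $D$ with $A_D=A-W^{1/2}D$ Hurwitz, and solve $A_DP_1+P_1A_D^\top=-2I$. Young's inequality gives

$$A_{\rm cl}\bar X+\bar XA_{\rm cl}^\top\preceq\kappa W_{\rm cl}+\operatorname{diag}\!\big(-2I+\kappa^{-1}P_1(D^\top D+C^\top V^{-1}C)P_1,\ 0\big).$$

The first inequality follows for large $\kappa$, and the second is dual. For a stabilizing controller, multiply (17) by $Y$ and $X$ respectively and take traces:

$$\operatorname{tr}Y_{11}\le\kappa J+\operatorname{tr}(P_1Q),\qquad \operatorname{tr}X_{11}\le\kappa J+\operatorname{tr}(S_1W). \tag{18}$$

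*Step 2: damping.* Set $\sigma=\tau^2$, $\bar x=\kappa J_0+\operatorname{tr}(S_1W)$ and $\theta=\sigma\kappa\bar x$. Choose $\tau_0$ so that $\theta\le\frac12$. The damped closed-loop matrix is $A^\circ=A_{\rm cl}-\sigma I_2$, while $W_{\rm cl}$ and $Q_{\rm cl}$ are unchanged. By (18),

$$I_2X+XI_2=X+I_2XI_2-I_1XI_1\succeq X-\bar xI_1.$$

Combine this with (3), and with (17) for $\mathsf K^\circ$. The matrix $\hat X=X+\sigma\bar x\bar X\succeq0$ then satisfies

$$A^\circ\hat X+\hat XA^{\circ\top}+(1-\theta)W_{\rm cl}+\sigma X\preceq0. \tag{19}$$

Suppose $v^*A^\circ=\mu v^*$ with $v\ne0$ and $\operatorname{Re}\mu\ge0$. Then (19) gives $v^*W_{\rm cl}=0$. By (8), $v=(0;v_2)$, so $v^*A_{\rm cl}=(\mu+\sigma)v^*$. This contradicts $\mathsf K\in\mathcal C_n$. Hence $\mathsf K^\circ$ is stabilizing.

Let $X^\circ,Y^\circ$ solve (3) for $\mathsf K^\circ$. Inequality (19) implies $(1-\theta)X^\circ\preceq\hat X$. Multiplying (19) by $Y^\circ$ and taking traces gives

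$$(1-\theta)J(\mathsf K^\circ)+\sigma\operatorname{tr}(XY^\circ)\le J(\mathsf K)+\sigma\bar x\operatorname{tr}(P_1Q). \tag{20}$$

In particular,

$$J(\mathsf K^\circ)\le J(\mathsf K)+c\tau^2. \tag{21}$$

If $J(\mathsf K^\circ)\le J(\mathsf K)-\tau^2$, we are done. Otherwise (20) and (21) give $\operatorname{tr}(XY^\circ)\le c$. Using (18) for $\mathsf K^\circ$, we obtain

$$\operatorname{tr}(X^\circ Y^\circ)\le2\operatorname{tr}(XY^\circ)+2\sigma\bar x\operatorname{tr}(P_1Y_{11}^\circ)\le c. \tag{22}$$

*Step 3: a uniform stability margin.* Consider the signal ports at $\mathsf K^\circ$. Since $V\succ0$, we have $B_wB_w^\top+\mathsf B\mathsf B^\top\preceq c(I_1+W_{\rm cl})$. By (17), the matrix $\tilde X=\bar X+(\kappa+1)X^\circ$ satisfies

$$A^\circ\tilde X+\tilde XA^{\circ\top}+I_1+W_{\rm cl}\preceq0.$$

The controllability Gramian of $(A^\circ,[B_w\ \ \mathsf B])$ is therefore at most $c\tilde X$. Dually, the observability Gramian of $([C_z;\mathsf C],A^\circ)$ is at most $c\tilde Y$, where $\tilde Y=\bar Y+(\kappa+1)Y^\circ$.

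The squared Hankel singular values are the eigenvalues of the product of these Gramians. Their sum is at most $c\operatorname{tr}(\tilde X\tilde Y)$, which is bounded by (18), (21) and (22). There are at most $2n$ of them.

The $\mathcal H_\infty$ norm of a stable strictly proper system is at most twice the sum of its Hankel singular values [14]. Since $D_{12}$ and $D_{21}$ have fixed norms,

$$\|T_{12}\|_\infty+\|T_{21}\|_\infty+\|T_{22}\|_\infty\le c. \tag{23}$$

*Step 4: descent.* The controller $\mathsf K^+$ is obtained from $\mathsf K^\circ$ by closing the signal ports with

$$\Delta=-\tau\left(\operatorname{sgn}(g)\,\Pi+\frac{ab^\top}{s+\lambda}\right).$$

We have $\|\Delta\|_\infty\le c\tau$. The map $\Pi T_{21}$ sends the noise to $(u;0)$, so $\|\Pi T_{21}\|_2^2\le J(\mathsf K^\circ)/\lambda_{\min}(R)$. Together with (23), this gives $\|\Delta T_{21}\|_2\le c\tau$.

Decrease $\tau_0$ so that $\|\Delta\|_\infty\|T_{22}\|_\infty\le\frac12$. Then $\mathsf K^+$ is stabilizing. The second and third terms of (9) have $\mathcal H_2$ norms at most $c\tau$ and $c\tau^2$. Expanding the squared norm and using (10) and (11),

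$$J(\mathsf K^+)\le J(\mathsf K^\circ)-\tau\big(|g|+2a^\top\mathbf H(\lambda)b\big)+c\tau^2=J(\mathsf K^\circ)-\tau\gamma(\mathsf K^\circ)+c\tau^2.$$

Inequality (21) completes the proof. ∎
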